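\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ee}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\Hh}{\dot H^{\frac12}}
\newcommand{\Eh}{\dot E^{\frac12}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bb}{\mathbf{b}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

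\title{Sharp size of the oscillations in the quasi-geostrophic limit of a Boussinesq-type system with ill-prepared data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the rotating stratified Navier-Stokes system in $\R^3$, with Rossby number $\ee$ and arbitrary positive viscosity, diffusivity and Froude number. The initial data have a large quasi-geostrophic part, and an oscillating part of size $\ee^{-\gamma}$ in $\Hh\cap\dot H^{\frac12+\delta}$. If $\gamma<\frac12\min(\delta,1)$, the solutions are global for small $\ee$ and their quasi-geostrophic part converges to the solution of the 3D quasi-geostrophic system. In the dispersive case the whole solution converges in $L^2L^\infty$ if $\gamma<\frac12\min(\delta,\frac12)$, and we find the exact exponent of the rate. Both thresholds are sharp. For $\gamma=\frac12$ we exhibit global solutions whose limit solves the quasi-geostrophic system with a different initial datum. The proofs combine Ertel's potential vorticity, non-resonance and Strichartz estimates.
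\end{abstract}

\section{Introduction}

\subsection{Geophysical fluids}

A viscous fluid subject to fast rotation and to a strong stratification of comparable strength is modelled by the Primitive System
\begin{equation}\label{PE}\tag{$PE_\ee$}
\begin{cases}
\p_tU_\ee+v_\ee\cdot\n U_\ee-LU_\ee+\frac1\ee\cA U_\ee=\frac1\ee(-\n\Phi_\ee,0),\\
\dv v_\ee=0,\qquad U_\ee|_{t=0}=U_{0,\ee}.
\end{cases}
\end{equation}
The unknown $U_\ee=(v_\ee,\theta_\ee):\R_+\times\R^3\to\R^4$ consists of the velocity and the potential temperature. For $U=(v,\theta)$,
$$
LU=(\nu\Delta v,\nu'\Delta\theta),\qquad \cA U=(-v^2,\,v^1,\,F^{-1}\theta,\,-F^{-1}v^3).
$$
The viscosity $\nu$, the diffusivity $\nu'$ and the Froude number $F$ are fixed positive numbers, and $\nu_0=\min(\nu,\nu')$. We are interested in the limit of small Rossby number $\ee$. We write $v_f$ for the first three components of a field $f$, and call $f$ divergence-free if $\dv v_f=0$. The Leray projector $\bP$ acts on these components.

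\subsection{Strong solutions}

Let $\dot E^s_T=C([0,T];\dot H^s)\cap L^2(0,T;\dot H^{s+1})$, and let $\dot E^s$ be the corresponding space of bounded functions on $\R_+$. Since $\cA$ is skew-symmetric, the Fujita-Kato theory holds uniformly in $\ee$. A divergence-free datum in $\Hh$ generates a unique maximal solution, which lies in $\Eh_T$ for $T<T_\ee^*$. It lies in $\Eh$ if the datum is small, higher regularity is propagated, and
\begin{equation}\label{blow}
T_\ee^*<\infty\ \Longrightarrow\ \int_0^{T_\ee^*}\|U_\ee\|_{\dot H^{\frac32}}^2\,dt=\infty .
\end{equation}
The change of unknown
\begin{equation}\label{scaling}
U(t,x)=\ee^{\frac12}U_\ee(\ee t,\ee^{\frac12}x)
\end{equation}
turns \eqref{PE} into $(PE_1)$ and preserves the norms of $\Eh$ and $L^2L^\infty$.

\subsection{The limit system, the QG/osc decomposition}

Set $\Delta_F=\p_1^2+\p_2^2+F^2\p_3^2$ and
$$
\Om(U)=\p_1v^2-\p_2v^1-F\p_3\theta,\qquad \cB=(-\p_2,\p_1,0,-F\p_3)\Delta_F^{-1}.
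$$
Then $\cQ=\cB\Om$ and $\cP=Id-\cQ$ are orthogonal projectors. The fields $U_{QG}=\cQ U$ and $U_{osc}=\cP U$ are the quasi-geostrophic and oscillating parts of $U$. The limit system is
\begin{equation}\label{QG}\tag{$QG$}
\p_t\widetilde\Om+v_{\tU}\cdot\n\widetilde\Om=\Gamma\widetilde\Om,\qquad \tU=\cB\widetilde\Om,\qquad \tU|_{t=0}=\tU_0,
\end{equation}
where $\Gamma=\Delta\Delta_F^{-1}(\nu\p_1^2+\nu\p_2^2+\nu'F^2\p_3^2)$. We have $\cQ L\cQ=\Gamma\cQ$, and \eqref{QG} is equivalent to $\p_t\tU+\cQ(v_{\tU}\cdot\n\tU)=\Gamma\tU$ with $\tU=\cQ\tU$. The Fujita-Kato theory applies to it as well (see \cite{C20,C23b}).

Let us review what is known in $\R^3$. For $F\neq1$ the oscillations disperse, which Charve \cite{C04} used to treat fixed ill-prepared data, following the method of \cite{CDGG} for rotating fluids. For $\nu=\nu'$ and a small quasi-geostrophic part, Iwabuchi, Mahalov and Takada \cite{IMT} proved global existence when $\|U_{0,osc}\|_{\dot H^{1/2+\delta}}\le c\,\ee^{-\delta/2}$ and $\delta\le\frac18$.

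Our starting point is Theorem 1 of Charve \cite{C20}. It allows a large quasi-geostrophic part and an oscillating part of size $\ee^{-\kappa_0\delta}$, for $F\ne1$ and $\delta\le\frac1{10}$, and gives convergence in $L^2L^\infty$ at a power rate. There $\kappa_0<\frac12$ if $\nu=\nu'$, but $\kappa_0<\frac1{4000}$ if $\nu\neq\nu'$, and low-frequency assumptions are made on the oscillating part.

The best subsequent results we know of are \cite{C23a,C23b}. For $\nu=\nu'$ they reach $\delta<\frac14$, with size $c\,\ee^{-\delta/2}$, hence sizes below $\ee^{-1/8}$. For $\nu\neq\nu'$ the frequency truncations still impose a very small exponent. In \cite{C23b} the low-frequency assumption on $\tU_0$ is removed, and the results hold up to the lifespan of the limit solution.

For $F=1$ there is no dispersion, and the global results of \cite{Ch,C18} require a small oscillating part. See \cite{If,JKL} for the inviscid problem and \cite{BMN,EM} for the periodic one.

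\subsection{Statement of the results}

Given $\delta,\alpha_0>0$, $\gamma\ge0$ and $C_0\ge1$, we consider divergence-free data such that
\begin{align}
&\|\tU_0\|_{H^{\frac12+\delta}}\le C_0,\qquad \|U_{0,\ee,QG}-\tU_0\|_{H^{\frac12+\delta}}\le C_0\ee^{\alpha_0},\label{H1}\tag{$H_1$}\\
&\|U_{0,\ee,osc}\|_{\Hh\cap\dot H^{\frac12+\delta}}\le C_0\ee^{-\gamma},\label{H2}\tag{$H_2$}
\end{align}
with $\tU_0$ quasi-geostrophic. These are implied by the assumptions of \cite[Theorem 1]{C20}, with $\gamma=\kappa_0\delta$, up to the value of $C_0$.

\begin{thm}\label{Th1}
Let $F,\nu,\nu'>0$ and assume \eqref{H1} and \eqref{H2}. Below, $\ee_0$ and $B_0$ depend only on the fixed parameters.
\begin{enumerate}
\item Let $\gamma<\frac12\min(\delta,1)$. Put $\delta'=\delta$ if $\delta<1$, and take any $\delta'\in]2\gamma,1[$ otherwise. For $\ee\le\ee_0$, System \eqref{PE} has a unique global solution $U_\ee\in\Eh$, and
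$$
\|U_{\ee,QG}-\tU\|_{\Eh}\le B_0\,\ee^{\min(\alpha_0,\frac{\delta'}2-\gamma)}.
$$
Moreover $U_\ee\to\tU$ in the sense of distributions.
\item If $F\neq1$ and $\gamma<\frac12\min(\delta,\frac12)$, then
$$
\|U_\ee-\tU\|_{L^2(\R_+;L^\infty)}\le B_0\,\ee^{\min(\alpha_0,\,\frac12\min(\delta,\frac12)-\gamma)},
$$
with an additional factor $|\ln\ee|^{\frac12}$ when $\delta=\frac12$.
\item If the condition on $\gamma$ in Point 1 or in Point 2 fails, the corresponding norm does not tend to zero for some family of data.
\end{enumerate}
\end{thm}

\subsection{Precise statement of the main results}

\subsubsection{The limit system}

The following statement extends \cite{C08} and \cite[Theorem 2]{C20} to the critical space. It shows that the lifespan of the limit solution in \cite{C23b} is infinite.

\begin{thm}\label{Th2}
For every quasi-geostrophic $\tU_0\in\Hh$, System \eqref{QG} has a unique global solution $\tU\in\Eh$. Its norm is bounded on bounded subsets of $H^{\frac12+\delta}$, $\delta>0$. If $\tU_0\in H^1$, then $\tU\in\dot E^0\cap\dot E^1$.
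\end{thm}

\subsubsection{A scale-invariant estimate}

For $\la\in2^{\mathbb Z}$, let $f_\la$ be the Littlewood-Paley block of $f$, with spectrum in $\{\la/2\le|\xi|\le2\la\}$. We set
$$
m_\ee(\la)=\la^{\frac12}\min(1,\ee^{\frac12}\la)^\delta,\qquad
\|f\|_{\ee,\delta,r}=\big\|m_\ee(\la)\|f_\la\|_{L^2}\big\|_{\ell^r},
$$
and, for time-dependent functions, $[f]_\la=\|f_\la\|_{L^\infty L^2}+\la\|f_\la\|_{L^2L^2}$.

\begin{thm}\label{Th3}
Let $F,\nu,\nu',M>0$ and $\delta\in]0,1[$. There exists $K\ge1$ with the following property. Let $\ee>0$, let $\tU$ solve \eqref{QG} with $\|\tU\|_{\Eh}\le M$, and let $U_{0,\ee}\in\Hh$ be divergence-free. For $r\in\{1,2\}$ put
$$
\eta_r=\|U_{0,\ee,QG}-\tU_0\|_{\dot B^{\frac12}_{2,r}}+\|U_{0,\ee,osc}\|_{\ee,\delta,r}+\|\tU_0\|_{\ee,\delta,r}.
$$
If $\eta_2\le1/K$, then $U_\ee$ is global, belongs to $\Eh$, and for $r=1,2$,
\begin{equation}\label{main}
\big\|\la^{\frac12}[U_{\ee,QG}-\tU]_\la+m_\ee(\la)[U_{\ee,osc}]_\la\big\|_{\ell^r}\le K\eta_r .
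\end{equation}
If in addition $F\ne1$ and $\delta=\frac12$, then $\|U_\ee-\tU\|_{L^2L^\infty}\le K\eta_1$.
\end{thm}

\begin{rem}
We have $\|f\|_{\ee,\delta,2}\le C\ee^{\delta/2}\|f\|_{\dot H^{1/2+\delta}}$. So the borderline size $c\,\ee^{-\delta/2}$ gives global existence for all $\delta<1$, with no bound on the $\Hh$-norm of the oscillating part. Also $\|f\|_{\ee,\delta,2}\to0$ for each $f\in\Hh$. Hence, for all $F,\nu,\nu'>0$, every fixed divergence-free datum in $\Hh$ gives a global solution for small $\ee$, and $U_{\ee,QG}\to\tU$ in $\Eh$.
\end{rem}

\subsubsection{Optimality}

\begin{thm}\label{Th4}
Let $F,\nu,\nu',\delta>0$ and $\gamma\ge0$. In each case below there are $c>0$ and smooth data with $U_{0,\ee,QG}=0$, satisfying \eqref{H2}, for which the stated bound holds for small $\ee$. The norms are taken on $[0,T_\ee^*[$.
\begin{enumerate}
\item If $\gamma\ge\frac12\min(\delta,1)$: $\ \|U_{\ee,QG}\|_{L^\infty\Hh}\ge c$.
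\item If $\nu\neq\nu'$ and $\gamma<\frac\delta2$: $\ \|U_{\ee,QG}\|_{L^\infty\Hh}\ge c\,\ee^{\frac\delta2-\gamma}$.
\item In all cases: $\ \|U_\ee\|_{L^2L^\infty}\ge c\min\big(1,\ee^{\frac12\min(\delta,\frac12)-\gamma}\big)$.
\end{enumerate}
\end{thm}

At $\gamma=\frac12$ the limit itself changes, even though the waves disperse. We write $\xi_h=(\xi_1,\xi_2)$.

\begin{thm}\label{Th5}
Let $F\ne1$ and $\nu,\nu'>0$. Let $\tU_0\in H^\infty$ be quasi-geostrophic. Let $\phi=(v_\phi,\theta_\phi)$ be divergence-free and oscillating, with $\widehat\phi\in C_c^\infty(\{\xi_h\neq0,\ \xi_3\ne0\})$. For small $\ee$, the solution of \eqref{PE} with datum $\tU_0+\ee^{-\frac12}\phi$ is global. For every $t_0>0$ it converges in $L^2([t_0,\infty[;L^\infty)$ to the solution $U^*$ of \eqref{QG} with datum
$$
U_0^*=\tU_0-F\,\cB\big(\curl v_\phi\cdot\n\theta_\phi\big).
$$
There are such $\phi$ for which $U_0^*\ne\tU_0$.
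\end{thm}

\begin{rem}
The rate in Point 2 of Theorem \ref{Th1} is therefore optimal, up to the logarithm at $\delta=\frac12$. So is the rate in Point 1 when $\nu\ne\nu'$ and $\delta<1$. We do not claim that the latter is optimal in the other cases. Nor do we decide whether all solutions remain global when $\gamma\ge\frac12\min(\delta,1)$, where convergence fails.
\end{rem}

Strichartz estimates stop at $\gamma=\frac14$ because waves with nearly horizontal wave vector disperse slowly. We go further by observing that three such waves are never in resonance. The action of the waves on the quasi-geostrophic part is removed by a filtered form of Ertel's potential vorticity \cite{Er}. Finally, we use spaces adapted to the \emph{inviscid} group, so that $\nu\ne\nu'$ requires neither diagonalization nor truncation.

Several ingredients are borrowed. The absence of resonant forcing of the quasi-geostrophic mode by waves is classical in periodic averaging \cite{BMN,EM}. The contribution of strong waves to the potential vorticity is known in the physics literature at a formal level \cite{BM,WY}. The 2-variation spaces and their use with modulation estimates come from \cite{KT,HHK}, after \cite{Bo}. The splitting arguments are those of \cite{Ca,GP,GIP}.

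Section 2 proves Theorems \ref{Th2}, \ref{Th3}, \ref{Th1}, \ref{Th4} and \ref{Th5}, in this order. The appendix, which is independent of Section 2, contains the function spaces and the linear and trilinear estimates.

\section{Proof of the results}

\subsection{The limit system}\label{seclim}

Split $\tU_0=a_0+b_0$ in frequency, with $a_0$ small in $\Hh$ and $b_0\in H^1$. Let $a\in\Eh$ be the small global solution with datum $a_0$, and $b=\tU-a$. Then
$$
\p_tb-\Gamma b=-\cQ(v_{\tU}\cdot\n b+v_b\cdot\n a),\qquad
\p_t\Om(b)-\Gamma\Om(b)=-v_{\tU}\cdot\n\Om(b)-v_b\cdot\n\Om(a).
$$
The first equation is linear in $b$ with coefficients in $\Eh_T$. It propagates $L^2$ and $\dot H^1$ regularity as long as $\tU$ exists. Integrating by parts and using $\|b\|_{\dot H^1}\simeq\|\Om(b)\|_{L^2}$, we get
\begin{align*}
\tfrac12\tfrac d{dt}\|b\|_{L^2}^2+\nu_0\|\n b\|_{L^2}^2&\le C\|a\|_{L^3}\|\n b\|_{L^2}^2,\\
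\tfrac12\tfrac d{dt}\|\Om(b)\|_{L^2}^2+\nu_0\|\n\Om(b)\|_{L^2}^2&\le C\|\Om(a)\|_{L^3}\|\Om(b)\|_{L^2}\|\n\Om(b)\|_{L^2}.
\end{align*}
Since $a$ is small in $L^\infty L^3$ and $\Om(a)$ is small in $L^2L^3$, we obtain $\|b\|_{\dot E^0\cap\dot E^1}\le C\|b_0\|_{H^1}$. Thus $\tU$ is global and lies in $\Eh$. On a bounded subset of $H^{\frac12+\delta}$ we can take for $b_0$ the frequencies below a fixed threshold, and in $H^1$ we can take $a_0=0$. This proves Theorem \ref{Th2}. $\blacksquare$

\subsection{Auxiliary systems}

\begin{lem}[Ertel's identity]\label{Ertel}
Let $U=(v,\theta)$ be divergence-free and satisfy
$$\p_tU+v\cdot\n U+\ee^{-1}\cA U+(\n\pi,0)=G=(G_v,G_\theta).$$
Put $\omega=\curl v$ and $J(U)=\dv(v^3\omega+F\theta\,\p_3v)$. Then
\begin{align*}
(\p_t+v\cdot\n)\,\Om(U)&=J(U)+\Om(G),\\
(\p_t+v\cdot\n)(\ee F\,\omega\cdot\n\theta)&=J(U)+\ee F\dv(\theta\curl G_v+G_\theta\,\omega).
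\end{align*}
\end{lem}

\noindent\textbf{Proof:} We have $J(U)=\omega\cdot\n v^3+F\p_3v\cdot\n\theta$. Both identities follow from
\begin{align*}
(\p_t+v\cdot\n)\omega&=\omega\cdot\n v+\ee^{-1}\p_3v-(\ee F)^{-1}\n\theta\times e_3+\curl G_v,\\
(\p_t+v\cdot\n)\p_j\theta&=-\p_jv\cdot\n\theta+(\ee F)^{-1}\p_jv^3+\p_jG_\theta.\qquad\blacksquare
\end{align*}

We now begin the proof of Theorem \ref{Th3}. By \eqref{scaling} \emph{we may assume that $\ee=1$}, and we drop this index. Thus $m(\la)=\la^{\frac12}\min(1,\la)^\delta$. We write $Q=\cQ U$, $W=\cP U$ and $\cH=\bP\cA\bP$.

Let $\chi$ be smooth and radial, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. The field $U^\ell=\chi(D)U=(v^\ell,\theta^\ell)$ satisfies the assumption of Lemma \ref{Ertel} with
$$
G=LU^\ell+\dv\mathcal T,\qquad \mathcal T=v^\ell\otimes U^\ell-\chi(D)(v\otimes U).
$$
We define
$$
\cE=F\dv(\theta^\ell\omega^\ell),\qquad B=\cB\cE,\qquad X=Q-B-\tU,\qquad q=\Om(U)-\cE=\Om(\tU+X).
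$$
Apply the first identity of Lemma \ref{Ertel} to $U$ and the second to $U^\ell$. Since $\Om(LU)=\Gamma q+\Gamma\cE+\Om(LW)$, we get
\begin{multline*}
\p_tq+v\cdot\n q-\Gamma q=\Om(LW)+\Gamma\cE+J(U)-J(U^\ell)\\
-(v-v^\ell)\cdot\n\cE-F\dv(\theta^\ell\curl G_v+G_\theta\omega^\ell).
\end{multline*}
We subtract \eqref{QG}, apply $\cB$, and add the equation for $W$. The field $V=X+W$ then solves
\begin{equation}\label{V}
\p_tV+\cH V-\bP LV=\sum_{i=1}^8N_i .
\end{equation}
The first five terms are quasi-geostrophic and the last three are oscillating:
\begin{align*}
N_1&=\Gamma B,\qquad N_2=-\cB\dv\big(v_Q\,\Om(X)+v_{X+B}\,\widetilde\Om\big),\qquad N_3=-\cB\dv(v_W\,q),\\
N_4&=\cB\big(J(U)-J(U^\ell)\big)-\cB\dv\big((v-v^\ell)\,\Om(B)\big),\\
N_5&=-F\cB\dv(\theta^\ell\curl G_v+G_\theta\omega^\ell),\qquad N_6=\cP\bP L(\tU+B),\\
N_7&=-\cP\bP(v_Q\cdot\n U+v_W\cdot\n Q),\qquad N_8=-\cP\bP(v_W\cdot\n W).
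\end{align*}
Note that $\cB\dv$ is a multiplier of order zero.

\subsection{Estimates for the force terms}

We work on a compact interval $I=[t_0,T]\subset[0,T^*[$. The norm $\langle f\rangle_\la\ge[f]_\la$ and the dual norm $\{N\}_\la$ are defined in Section \ref{spaces}. Implicit constants depend only on $F,\nu,\nu',\delta$. We omit the index $\la$ in inequalities between sequences. Put
$$
\kappa=\frac{\delta(1-\delta)}4,\qquad (\cK a)_\la=\sum_{\la'}\min\Big(\frac\la{\la'},\frac{\la'}\la\Big)^\kappa a_{\la'} .
$$
The operator $\cK$ is bounded on every $\ell^r$.

In a product, $\la_1,\la_2$ denote the frequencies of the factors and $\la_3$ that of the output, or of the test function $\Phi$. Let $\mu$ and $\La$ be the smallest and the largest of the three. The interaction vanishes unless the two largest are comparable, so that
\begin{equation}\label{geom}
\la_1\la_2\gtrsim\mu\La,\qquad m(\la_1)m(\la_2)\gtrsim m(\mu)m(\La).
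\end{equation}
For nonnegative sequences we have the summation rule
\begin{equation}\label{sum}
\sum_{\la_1,\la_2}\Big(\frac\mu\La\Big)^{2\kappa}a_{\la_1}b_{\la_2}\lesssim\|a\|_{\ell^\infty}(\cK b)_{\la_3},
\end{equation}
and the same with $a$ and $b$ exchanged. Finally, let
$$
\|f\|_*=\sup_\la\big(\la\|f_\la\|_{L^4L^2}+\la^{\frac32}\|f_\la\|_{L^2L^2}\big)\lesssim\|\la^{\frac12}[f]\|_{\ell^\infty}.
$$

\begin{lem}\label{prod}
Let $N$ be a multiplier of order zero applied to $f\,\p_jg$ or to $g\,\p_jf$.
\begin{enumerate}
\item For $w=\la^{\frac12}$ or $w=m$, we have $w\{N\}\lesssim\|f\|_*\,\cK(w[g])$.
\item For fixed $c>0$, the interactions with $\La\ge c$ contribute $\lesssim_c\|m[f]\|_{\ell^\infty}\cK(m[g])$ to $\la^{\frac12}\{N\}$.
\end{enumerate}
\end{lem}

\noindent\textbf{Proof:} By \eqref{Young}, an interaction is bounded by $\La\mu^{\frac32}\int_I\|f_{\la_1}\|_{L^2}\|g_{\la_2}\|_{L^2}\|\Phi\|_{L^2}dt$.

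1. If $\mu=\la_1$, we use the time exponents $(4,4,2)$ and obtain $(\mu/\La)^{\frac12}\|f\|_*[g]_{\la_2}$. In this case $w(\la_3)\simeq w(\la_2)$. Otherwise we put the lowest frequency in $L^\infty_t$ and the other two in $L^2_t$, and obtain $(\mu/\La)^{\frac32}\|f\|_*[g]_{\la_2}$. Now $w(\la_3)/w(\la_2)\lesssim(\La/\mu)^{\frac12+\delta}$. In both cases \eqref{sum} applies.

2. With the lowest frequency in $L^\infty_t$, the bound is $\mu^{\frac32}\La^{-1}[f]_{\la_1}[g]_{\la_2}$. For $\La\ge c$, \eqref{geom} gives
$$
\frac{\la_3^{1/2}\mu^{3/2}}{\La\,m(\la_1)m(\la_2)}\lesssim\frac{\mu^{3/2}}{\La\,m(\mu)}\lesssim\Big(\frac\mu\La\Big)^{1-\delta}.\qquad\blacksquare
$$

We introduce the sequences
$$
\bx=\la^{\frac12}\langle X\rangle+m\langle W\rangle,\quad \bb=\la^{\frac12}[B],\quad \bz=m\langle\tU\rangle,\quad \bu=m[U],\quad \by=\bx+\bb+\bz+\bu .
$$
Let $\by^0$ be the value of $\by$ for the degenerate interval $\{t_0\}$. Proposition \ref{lin} and the bound $\|v_{\tU}\cdot\n\tU\|_{L^2\dot H^{-1/2}}\lesssim M^2$ give
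\begin{equation}\label{tUZ}
\|\la^{\frac12}\langle\tU\rangle\|_{\ell^2}\lesssim M+M^2 .
\end{equation}

\begin{prop}\label{key}
There are constants $C_1\ge1$, independent of $M$, and $C_M$ such that, if $\|\by\|_{\ell^\infty}\le1$,
\begin{equation}\label{keyineq}
\by\le C_1\by^0+C_1\vartheta\,\cK\by,\qquad \vartheta=\|\tU\|_*+\|\by\|_{\ell^\infty}+C_M\|\by\|_{\ell^\infty}^{\kappa/\delta}.
\end{equation}
\end{prop}

\noindent\textbf{Proof:} \emph{The sequences $\bu$, $\bz$ and $\bb$.} Since $U=\tU+X+B+W$, we have $\bu\le\bx+\bb+\bz$ and $\|Q\|_*\lesssim\vartheta$. Proposition \ref{lin} and Lemma \ref{prod}, applied to \eqref{QG}, give $\bz\lesssim\by^0+\vartheta\cK\by$.

In $B$ all frequencies are $\lesssim1$. By Bernstein's inequality, an interaction contributes $\lesssim\La\mu^{\frac32}[U]_{\la_1}[U]_{\la_2}$ to $[B]_{\la_3}$; for the $L^2_t$ part, put the higher input frequency in $L^2_t$. By \eqref{geom},
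\begin{equation}\label{kernel}
\frac{\la_3^{1/2}\La\mu^{3/2}}{m(\la_1)m(\la_2)}\lesssim(\mu\La)^{1-\delta}\lesssim\Big(\frac\mu\La\Big)^{1-\delta}\qquad\text{for }\La\lesssim1 .
\end{equation}
Hence
\begin{equation}\label{estB}
\bb\lesssim\|\bu\|_{\ell^\infty}\cK\bu .
\end{equation}
By Proposition \ref{lin2} applied to \eqref{V}, it remains to prove that
$$
\la^{\frac12}\sum_{i=1}^5\{N_i\}+m\sum_{i=6}^8\{N_i\}\lesssim\bb+\bz+\vartheta\cK\by .
$$

\emph{The terms $N_1,N_2,N_4,N_6,N_7$.} For $N_1$ and $N_6$, use $\{N\}_\la\le\la^{-1}\|N_\la\|_{L^2L^2}$. For $N_2$ and $N_7$, use Point 1 of Lemma \ref{prod} with $f=Q$ or $f=\tU$. Each term of $N_4$ contains a factor $U-U^\ell$, whose spectrum lies in $\{|\xi|\ge1\}$, so Point 2 applies.

\emph{The term $N_8$.} The interactions with $\La>1$ are covered by Point 2 of Lemma \ref{prod}. For $\La\le1$ we use Proposition \ref{WWW}, then \eqref{sum} with
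$$
\frac{m(\la_3)\,\mu^{\frac32-\kappa}}{m(\la_1)m(\la_2)}\lesssim\mu^{1-\delta-\kappa}\le\Big(\frac\mu\La\Big)^{2\kappa}.
$$

\emph{The term $N_3$.} Again we may assume $\La\le1$. Here $W$ interacts with $\tU+X$ and with a quasi-geostrophic test function. The phase in Lemma \ref{nonres} is $\pm p(\xi_1)$ and the symbol is $O(\La)$. So the interaction is $\lesssim\mu^{\frac32}\langle W\rangle_{\la_1}\langle\tU+X\rangle_{\la_2}$. Interpolating between \eqref{tUZ} and $\bz$ gives
$$
\sup_{\la\le1}\la^{\frac12+\kappa}\langle\tU+X\rangle_\la\lesssim\vartheta
$$
for a suitable $C_M$. We conclude with \eqref{sum} and
$$
\la_3^{\frac12}\mu^{\frac32}\la_1^{-\frac12-\delta}\la_2^{-\frac12-\kappa}\lesssim\mu^{1-\delta-\kappa}\le(\mu/\La)^{2\kappa}.
$$

\emph{The term $N_5$.} Write $U=U^0+U^1$ with $U^0=\chi(4D)U$. Since $\delta<1$,
$$
\|U^0\|_{L^\infty L^\infty}+\|U^1\|_{L^\infty L^2}+\|U^1\|_{L^2L^2}\lesssim\|\bu\|_{\ell^\infty}.
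$$
The contribution of the pair $(U^0,U^0)$ to $\mathcal T$ vanishes, and $\mathcal T$ has spectrum in $\{|\xi|\le4\}$. Using Bernstein's inequality from $L^1$ to $L^2$ for the pair $(U^1,U^1)$, we get $\|\mathcal T\|_{L^2L^2}\lesssim\|\bu\|_{\ell^\infty}^2$. Hence $G$ has bounded spectrum and
$$
\|G_\la\|_{L^2L^2}\lesssim\frac{\la}{m(\la)}\|\bu\|_{\ell^\infty}.
$$
Consider an interaction of $U^\ell_{\la_1}$, $G_{\la_2}$ and $\Phi$. We put $G$ in $L^2_t$. Of the other two, the one with the higher frequency, which is $\simeq\La$, goes in $L^2_t$ and the other in $L^\infty_t$. The resulting factor $\La^{-1}$ compensates the derivative, and the interaction is
$$\lesssim\mu^{\frac32}\la_2\,m(\la_2)^{-1}\|\bu\|_{\ell^\infty}[U]_{\la_1}.$$
We conclude with \eqref{kernel} and \eqref{sum}. $\blacksquare$

\subsection{Bootstrap}

We first check that $\|\by\|_{\ell^2}$ is finite and continuous in $T<T^*$. As in \eqref{tUZ}, $\la^{\frac12}\langle U\rangle\in\ell^2$. The field $U^\ell$ has bounded spectrum and belongs to $H^1(I;\Hh)$. Hence the same holds for $B$, and $\la^{\frac12}\langle B\rangle\in\ell^2$. Thus $\by\in\ell^2$. Each block is absolutely continuous in time, so each $\by_\la$ is continuous and nondecreasing in $T$. Dominated convergence gives the claim.

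Let $k$ be the sum of the kernel of $\cK$, which bounds its norm on every $\ell^r$. On any interval $I$,
$$
\|\tU\|_*\lesssim\|\tU\|_{L^2(I;\dot H^{3/2})}+M^{\frac12}\|\tU\|_{L^2(I;\dot H^{3/2})}^{\frac12}.
$$
So $\R_+$ can be divided into $n\lesssim1+M^4$ intervals on each of which $C_1k\|\tU\|_*\le\frac14$. There is $c_M\in]0,1]$ such that, within these intervals, $\|\by\|_{\ell^2}\le c_M$ implies $C_1k\vartheta\le\frac12$. Iterating \eqref{keyineq}, which is legitimate since $\by\in\ell^\infty$, then gives
$$
\|\by\|_{\ell^r}\le2C_1\|\by^0\|_{\ell^r},\qquad r=1,2 .
$$
By continuity, this holds throughout the interval, up to $T^*$, as soon as $2C_1\|\by^0\|_{\ell^2}<c_M$.

At $t_0=0$, \eqref{estB} gives $\|\by^0\|_{\ell^r}\le C\eta_r$ if $\eta_2\le1$. On each later interval, $\by^0$ is bounded by the sequence $\by$ of the previous one. Therefore, if $C(2C_1)^n\eta_2<c_M$, we have $\|\by\|_{\ell^r}\le C(2C_1)^n\eta_r$ on all $n$ intervals. Since $Q-\tU=X+B$, this gives \eqref{main} on $[0,T^*[$.

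For $\la\le1$ we have $\la^{\frac32}\le m(\la)$. So \eqref{main} implies $\int_0^T\|U\|_{\dot H^{3/2}}^2dt\le C(M)(1+T)$ for $T<T^*$, and $T^*=\infty$ by \eqref{blow}.

To see that $U\in\Eh$ we argue as in \cite{GIP}. Write $U_0=a_0+b_0$ with $a_0$ small in $\Hh$ and $b_0\in H^1$, and let $a$ solve $(PE_1)$ with datum $a_0$. The $L^2$ estimate of Section \ref{seclim} applies to $U-a$ and shows that $U-a\in\dot E^0\subset L^4\Hh$. So $\|U(t)\|_{\Hh}$ is small at some time, and the small data theory applies from then on.

Finally, let $F\ne1$ and $\delta=\frac12$. Bernstein's inequality and \eqref{Str4} give
$$
\|(X+B)_\la\|_{L^2L^\infty}+\|W_\la\|_{L^2L^\infty}\lesssim\la^{\frac12}[X+B]_\la+\la^{\frac12}\min(1,\la)^{\frac12}\langle W\rangle_\la\lesssim\by_\la .
$$
Summing over $\la$ and over the $n$ intervals completes the proof of Theorem \ref{Th3}. $\blacksquare$

\subsection{Proof of Theorem \ref{Th1}}

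Theorem \ref{Th2} bounds $M$ in terms of $C_0$. For Point 1, apply Theorem \ref{Th3} with exponent $\delta'$, for which $\eta_2\le C(\ee^{\alpha_0}+\ee^{\delta'/2-\gamma})$.

It remains to see that $U_{\ee,osc}\to0$ as a distribution. Let $\rho=3/(1-\delta')$. By \eqref{main} and the Sobolev embeddings, $U_\ee=O(\ee^{-\delta'/2})$ in $L^\infty(L^3+L^\rho)$. Let $\cH^{-1}$ be the inverse of $\cH$ on divergence-free oscillating fields, extended by zero. It is a smooth homogeneous multiplier of order zero, and
$$
U_{\ee,osc}=\ee\,\cH^{-1}\big(-\p_tU_\ee+LU_\ee-\dv(v_\ee\otimes U_\ee)\big).
$$
Against a test function, the right-hand side is $O(\ee^{1-\delta'})$.

For Point 2, apply Theorem \ref{Th3} with exponent $\frac12$. The Cauchy-Schwarz inequality gives
$$
\|f\|_{\ee,\frac12,1}\le C\ee^{\frac12\min(\delta,\frac12)}\|f\|_{\Hh\cap\dot H^{\frac12+\delta}}\qquad(\delta\ne\tfrac12).
$$
For $\delta=\frac12$, the frequencies between $1$ and $\ee^{-1/2}$ produce the factor $|\ln\ee|^{\frac12}$. Since $H^{\frac12+\delta}\subset\dot B^{\frac12}_{2,1}$, this bounds $\eta_1\ge\eta_2$ as required.

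Point 3 follows from Theorem \ref{Th4}, with $\tU=0$. $\blacksquare$

\subsection{Optimality}

We use the divergence-free oscillating fields
$$
\phi^1=(-\p_1\p_3\psi,-\p_2\p_3\psi,\Delta_h\psi,0),\qquad
\phi^2=(-F\p_2\p_3\psi,F\p_1\p_3\psi,0,\Delta_h\psi),
$$
where $\Delta_h=\p_1^2+\p_2^2$. Choose $\psi\in C_c^\infty$ equal to $x_1^3+x_2x_3^2$ near the origin. Then $J(\phi^1)(0)=12$ and $\Om(L\phi^1)=0$. Also $\Om(L\phi^2)=(\nu-\nu')F\Delta\Delta_h\p_3\psi$, which is not identically zero if $\nu\ne\nu'$.

Let $S_\ee(t)=e^{t(\bP L-\cH/\ee)}$. On divergence-free fields its symbol is bounded by $e^{-\nu_0t|\xi|^2}$. For the algebra norm $\|f\|_A=\|\widehat f\|_{L^1}$, Minkowski's inequality and Duhamel's formula give, for smooth solutions,
$$
\|S_\ee U_0\|_{L^2A}\lesssim\||D|^{-1}U_0\|_A,\qquad \|U_\ee-S_\ee U_0\|_{L^2_TA}\lesssim\|U_\ee\|_{L^2_TA}^2 .
$$
The $L^2L^\infty$ norm controls the growth of Sobolev norms. So if $\||D|^{-1}U_0\|_A\lesssim a$ with $a$ small, a continuity argument shows that the solution is global and
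\begin{equation}\label{Wiener}
\|U_\ee-S_\ee U_0\|_{L^2L^\infty}\lesssim a^2 .
\end{equation}

\emph{The threshold $\delta/2$.} Let $U^a$ solve $(PE_1)$ with datum $a\phi^j$, with $a$ small. Then $U^a=aS_1\phi^j+O(a^2)$ both in $\Eh$ and in $L^2L^\infty$. In particular $\|U^a\|_{L^2L^\infty}\gtrsim a$.
\begin{itemize}
\item For $j=1$, Lemma \ref{Ertel} gives $\p_t\Om(U^a)|_{t=0}=a^2J(\phi^1)\ne0$. So $\cQ U^a\not\equiv0$.
\item For $j=2$ and $\nu\ne\nu'$, we have $\cQ S_1\phi^2\not\equiv0$. So $\|\cQ U^a\|_{L^\infty\Hh}\gtrsim a$.
\end{itemize}
Define $U_\ee$ from $U^a$ by \eqref{scaling}. These norms are unchanged, and the datum is $O(a\ee^{-\delta/2})$ in $\Hh\cap\dot H^{\frac12+\delta}$. Taking $a=c\min(1,\ee^{\delta/2-\gamma})$ proves Point 2 of Theorem \ref{Th4}, Point 1 for $\gamma\ge\frac\delta2$, and Point 3 for $\delta\le\frac12$.

\emph{The threshold $\frac12$.} Take $U_{0,\ee}=a\ee^{-1/2}\phi^1$ with $a$ small and fixed. By the $H^5$ energy estimate, the solution exists on $[0,\ee]$ and is $O(\ee^{-1/2})$ in $H^5$. The equation then gives $\ee^{1/2}U_\ee(t)=a\phi^1+O(t/\ee)$ in $H^3$. By Lemma \ref{Ertel}, for $\tau\le1$,
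$$
\Om(U_\ee)(\tau\ee)=\tau a^2J(\phi^1)+O(\tau^2+\ee^{\frac12})\quad\text{in }L^2 .
$$
Fix $\tau$ small and test against $J(\phi^1)\in C_c^\infty$. This gives $\|U_{\ee,QG}(\tau\ee)\|_{\Hh}\ge c$, which is Point 1 for $\gamma\ge\frac12$.

\emph{The threshold $\frac14$.} Let $g_1,g_2$ be smooth, even, nonnegative, compactly supported and of integral $1$, with $g_1$ supported in $\{1\le|\xi_h|\le2\}$. With $(e_j)$ the canonical basis of $\R^4$, set
$$
\widehat U_{0,\ee}(\xi)=a\,\ee^{-\frac12}g_1(\xi_h)\,g_2(\ee^{-\frac12}\xi_3)\,(\cP\bP)(\xi)e_3 .
$$
This datum is real and $O(a\ee^{-1/4})$ in every $H^s$, and $\||D|^{-1}U_{0,\ee}\|_A\lesssim a$. On its spectrum, with $p$ as in \eqref{p},
$$
p=F^{-1}+O(\ee),\qquad \cP\bP e_3=e_3+O(\ee^{\frac12}),\qquad \cH e_3=-F^{-1}e_4+O(\ee^{\frac12}).
$$
On oscillating fields, $e^{-t\cH/\ee}=\cos(tp/\ee)-p^{-1}\sin(tp/\ee)\cH$. The diffusion changes this symbol by $O(t)$. Therefore
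$$
S_\ee(t)U_{0,\ee}(0)=\frac a{(2\pi)^3}\Big(\cos\frac t{F\ee}\,e_3+\sin\frac t{F\ee}\,e_4+O(t+\ee^{\frac12})\Big).
$$
By \eqref{Wiener}, $\|U_\ee\|_{L^2L^\infty}\gtrsim a$ for small $a$. Taking $a=c\min(1,\ee^{1/4-\gamma})$ gives Point 3 for $\delta\ge\frac12$. $\blacksquare$

\subsection{The critical size}

We prove Theorem \ref{Th5}. Constants may now depend on $\phi$ and $\tU_0$.

\emph{Step 1: the linear waves.} For small $\ee$ and $\xi$ near the support of $\widehat\phi$, the symbol of $\cH-\ee\bP L$ on $(\xi,0)^\perp$ has three simple eigenvalues $i\sigma p+\ee\beta_\sigma$, $\sigma\in\{0,\pm\}$. Its spectral projectors are $\Pi_\sigma^\ee=\Pi_\sigma+O(\ee)$. Both $\beta_\sigma$ and $\Pi^\ee_\sigma$ are smooth in $(\xi,\ee)$, and $\operatorname{Re}\beta_\sigma\ge\nu_0|\xi|^2$. Let
$$
W_\ee=\ee^{-\frac12}\sum_{\sigma=\pm}e^{-i\sigma tp(D)/\ee}\,e^{-t\beta_\sigma(D,\ee)}\,\Pi_\sigma^\ee\phi .
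$$
This is a real solution of the linear system, with datum $\ee^{-1/2}\phi+O(\ee^{1/2})$. The amplitudes $e^{-t\beta_\sigma}\Pi^\ee_\sigma\widehat\phi$ have all their $\xi$-derivatives bounded uniformly in $t$ and $\ee$. By Lemma \ref{Hess} and stationary phase, for every $j$,
\begin{equation}\label{Wlin}
\|W_\ee\|_{W^{j,\infty}}\lesssim\ee^{-\frac12}\Big(1+\frac t\ee\Big)^{-\frac32},\qquad \|W_\ee\|_{H^j}\lesssim\ee^{-\frac12},\qquad\|\cQ W_\ee\|_{H^j}\lesssim\ee^{\frac12}.
\end{equation}

\emph{Step 2: the initial layer.} Let $t_\ee=\ee^{3/4}$ and $R=U_\ee-W_\ee$. Then
$$
\tfrac d{dt}\|R\|_{H^5}\lesssim\|R\|_{H^5}^2+\|W_\ee\|_{W^{6,\infty}}\big(\|R\|_{H^5}+\|W_\ee\|_{H^6}\big).
$$
Since $\|W_\ee\|_{L^1W^{6,\infty}}\lesssim\ee^{1/2}$, the solution exists on $[0,t_\ee]$ and $R$ is bounded in $H^5$ there. Consequently $q=\Om(U_\ee)-\ee F\omega_\ee\cdot\n\theta_\ee$ is bounded in $H^3$. By Lemma \ref{Ertel},
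$$
\p_t\cB q=-\cB\dv(v_\ee q)+\cQ LU_\ee-\ee F\cB\dv(\nu\theta_\ee\Delta\omega_\ee+\nu'\Delta\theta_\ee\,\omega_\ee),
$$
which is $O(\ee^{-1/2})$ in $H^1$. As $\cB q(0)=U_0^*+O(\ee^{1/2})$, we get $\cB q(t_\ee)=U_0^*+O(\ee^{1/4})$ in $H^1$. At time $t_\ee$, \eqref{Wlin} gives $\ee\|\theta_\ee\omega_\ee\|_{H^1}\lesssim\ee^{3/8}$. Thus $\cQ R(t_\ee)\to U_0^*$ in $H^1$.

\emph{Step 3: later times.} Let $U'$ solve \eqref{PE} for $t\ge t_\ee$, with datum $R(t_\ee)$. We apply Theorem \ref{Th3} with $\delta=\frac12$ and reference solution $U^*$. By Step 2, $\eta_1\to0$. So $U'$ is global and $U'(t_\ee+\cdot)\to U^*$ in $L^2L^\infty$. Since $U^*\in\dot E^0\cap\dot E^1\subset L^2L^\infty$, Gronwall's lemma bounds $U'$ in $\dot E^0\cap\dot E^1$.

The difference $R'=R-U'$ vanishes at $t_\ee$. Using $\|fg\|_{H^1}\lesssim\|\n f\|_{H^1}\|g\|_{H^1}$, we find
\begin{multline*}
\tfrac d{dt}\|R'\|_{H^1}^2+\nu_0\|\n R'\|_{H^1}^2\le C\big(\|\n R'\|_{H^1}^2+\|\n U'\|_{H^1}^2+\|W_\ee\|_{W^{1,\infty}}^2\big)\|R'\|_{H^1}^2\\
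+C\|W_\ee\|_{W^{1,\infty}}^2\|U'\|_{H^1}^2+C\|v_{W_\ee}\cdot\n W_\ee\|_{H^1}\|R'\|_{H^1}.
\end{multline*}
On $[t_\ee,\infty[$, \eqref{Wlin} gives
$$\|W_\ee\|_{L^2W^{1,\infty}}\lesssim\ee^{\frac14},\qquad \|v_{W_\ee}\cdot\n W_\ee\|_{L^1H^1}\lesssim\ee^{\frac18}.$$
A continuity argument shows that $R'$ is global and tends to $0$ in $\dot E^0\cap\dot E^1$. Hence $U_\ee=U'+R'+W_\ee$ converges to $U^*$ in $L^2([t_0,\infty[;L^\infty)$.

Finally, take $\phi=\phi^2$ with $\psi=g(x_h)h(x_3)$. Here $g\neq0$ and $h$ are real, with Fourier transforms in $C_c^\infty$ supported away from the origin, $h$ is odd and $h'(0)\ne0$. On $\{x_3=0\}$ we get $\curl v_\phi\cdot\n\theta_\phi=F\,(h'(0)\Delta_hg)^2\not\equiv0$. $\blacksquare$

\section{Appendix}

Here $\ee=1$, fields may be complex-valued, and $\kappa\in]0,1[$ is arbitrary. We refer to \cite{BCD} for Littlewood-Paley theory.

\subsection{Eigenvalues, projectors}

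On $(\xi,0)^\perp$, the symbol of the skew-adjoint operator $\cH=\bP\cA\bP$ has eigenvalues $i\sigma p(\xi)$, $\sigma\in\{0,\pm1\}$ (see \cite{C20}), where
\begin{equation}\label{p}
p(\xi)=\frac1F\Big(1+(F^2-1)\frac{\xi_3^2}{|\xi|^2}\Big)^{\frac12}\ge p_0:=\min(1,F^{-1}).
\end{equation}
The associated orthogonal projectors are $\Pi_0=\cQ$ and $\Pi_\pm=\frac12(\cP\bP\mp i\,p^{-1}\cH)$. Their symbols are smooth away from $0$ and homogeneous of degree zero.

\begin{lem}\label{Hess}
Let $F\ne1$. The Hessian of $p$ has rank at least $1$ for all $\xi\ne0$, at least $2$ if $\xi_3\ne0$, and $3$ if $\xi_3\neq0$ and $\xi_h\ne0$.
\end{lem}

\noindent\textbf{Proof:} Write $p=g(\xi_3^2/|\xi|^2)$, where $g'$ does not vanish. If $\xi_3=0$, then $\p_3^2p=2g'(0)/|\xi|^2\neq0$. If $\xi_h=0$, the horizontal Hessian is $-2g'(1)\xi_3^{-2}Id$.

Elsewhere, view $p$ as a function of $r=|\xi_h|$ and $\xi_3$. In this plane $p$ depends only on the polar angle $\varphi$, so its Hessian has determinant $-(\p_\varphi p)^2/|\xi|^4\ne0$. The remaining eigenvalue is $r^{-1}\p_rp\ne0$. $\blacksquare$

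\subsection{Function spaces and linear estimates}\label{spaces}

Let $I=[t_0,T]$. For $u:I\to L^2$, put $u^\sharp(t)=e^{t\cH}u(t)$ and
$$
\operatorname{Var}_I(u)=\sup\Big(\sum_j\|u^\sharp(t_j)-u^\sharp(t_{j-1})\|_{L^2}^2\Big)^{\frac12},
$$
where the supremum is over increasing finite sequences in $I$. Let $Z_\la$ be the space of right-continuous divergence-free $u$, with spectrum in $\{\la/2\le|\xi|\le2\la\}$, for which
$$
\|u\|_{Z_\la}=\sup_I\|u\|_{L^2}+\operatorname{Var}_I(u)+\la\|u\|_{L^2(I;L^2)}<\infty .
$$
The projectors $\Pi_\sigma$, bounded scalar Fourier multipliers and the time cut-offs $\mathbf 1_{[a,b[}$ are bounded on $Z_\la$. We set
$$
\langle f\rangle_\la=\|f_\la\|_{Z_\la},\qquad \{N\}_\la=\sup_{\|\Phi\|_{Z_\la}\le1}\Big|\int_I(N_\la|\Phi)_{L^2}\,dt\Big| .
$$
All constants below are independent of $I$ and of the frequencies.

\begin{prop}\label{lin}
Let $f$ be divergence-free, with $f_\la\in W^{1,1}(I;L^2)$, and let $\p_tf+\cH f-\bP Lf=N$. Then
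$$\langle f\rangle_\la\lesssim\|f_\la(t_0)\|_{L^2}+\{N\}_\la .$$
The same holds if $f$ is quasi-geostrophic and $\p_tf-\Gamma f=N$.
\end{prop}

\noindent\textbf{Proof:} The two cases are identical. Let $u=f_\la$; note that $\langle f\rangle_\la<\infty$. Testing with $\mathbf 1_{[t_0,t[}u$ gives
\begin{equation}\label{en}
[f]_\la^2\lesssim\|u(t_0)\|_{L^2}^2+\{N\}_\la\langle f\rangle_\la .
\end{equation}
Consider non-overlapping intervals $[a_j,b_j]\subset I$ of length at most $\la^{-2}$. Put $\phi_j=u^\sharp(b_j)-u^\sharp(a_j)$ and $\Sigma^2=\sum\|\phi_j\|_{L^2}^2$. The function $\Phi=\sum\mathbf 1_{[a_j,b_j[}e^{-t\cH}\phi_j$ satisfies $\|\Phi\|_{Z_\la}\lesssim\Sigma$, and
$$
\Sigma^2=\int_I(N_\la+Lu\,|\,\Phi)\,dt\lesssim\big(\{N\}_\la+[f]_\la\big)\Sigma .
$$
If an interval $[a,b]$ is longer than $\la^{-2}$, choose points $a',b'$ in it, within $\la^{-2}/2$ of $a$ and $b$ respectively, such that
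$$\|u(a')\|_{L^2}^2+\|u(b')\|_{L^2}^2\le2\la^2\int_a^b\|u\|_{L^2}^2\,dt.$$
The increment on $[a,b]$ is bounded by the increments on $[a,a']$ and $[b',b]$, plus $\|u(a')\|_{L^2}+\|u(b')\|_{L^2}$. Hence $\operatorname{Var}_I(u)\lesssim\{N\}_\la+[f]_\la$. We conclude with \eqref{en} and Young's inequality. $\blacksquare$

\medskip
Fix $\zeta\in\mathcal S(\R)$ of integral $1$, with $\widehat\zeta$ supported in $[-p_0/16,p_0/16]$. Extend $u\in Z_\la$ by zero outside $I$, and set
$$u^{lo}=e^{-t\cH}(\zeta*_tu^\sharp),\qquad u^{hi}=u-u^{lo}.$$
Both satisfy the same $L^\infty L^2$ and $L^2L^2$ bounds as $u$. For $h>0$,
$$
\|u^\sharp(\cdot+h)-u^\sharp\|_{L^2L^2}^2=\int_0^h\sum_{j\in\mathbb Z}\|u^\sharp(t+jh+h)-u^\sharp(t+jh)\|_{L^2}^2dt\lesssim h\|u\|_{Z_\la}^2 .
$$
Therefore
\begin{equation}\label{mod}
\|u^{hi}\|_{L^2L^2}\lesssim\|u\|_{Z_\la}.
\end{equation}
If $u=\Pi_\sigma u$, the space-time spectrum of $u^{lo}$ lies in $\{|\tau+\sigma p(\xi)|\le p_0/16\}$.

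\begin{prop}\label{lin2}
Let $f$ solve the first equation of Proposition \ref{lin}, and let $\delta\in]0,1]$. Put
$$n_Q=\|\cQ f_\la(t_0)\|_{L^2}+\{\cQ N\}_\la,\qquad n_W=\|\cP f_\la(t_0)\|_{L^2}+\{\cP N\}_\la.$$
Then $\la^{\frac12}\langle\cQ f\rangle_\la+m(\la)\langle\cP f\rangle_\la\lesssim\la^{\frac12}n_Q+m(\la)n_W$.
\end{prop}

\noindent\textbf{Proof:} Proposition \ref{lin} gives $\langle\cP f\rangle_\la\lesssim n_Q+n_W$. Applied to $(\p_t-\Gamma)\cQ f=\cQ N+\cQ L\cP f$, it also gives $\langle\cQ f\rangle_\la\lesssim n_Q+\{\cQ L\cP f\}_\la$.

Clearly $\{\cQ L\cP f\}_\la\lesssim\langle\cP f\rangle_\la$. Moreover, if $\Phi$ is quasi-geostrophic, then $(\cP f_\la)^{lo}$ and $\Phi^{lo}$ have disjoint space-time spectra. So \eqref{mod} gives $\{\cQ L\cP f\}_\la\lesssim\la^2\la^{-1}\langle\cP f\rangle_\la$. Thus
$$\langle\cQ f\rangle_\la\lesssim n_Q+\min(1,\la)\,n_W.$$
It remains to note that $\la^{\frac12}\min(1,\la)\le m(\la)\le\la^{\frac12}$. $\blacksquare$

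\subsection{Dispersion and Strichartz estimates}

Let $\beta=\chi_0(Fp-1)$, where $\chi_0$ is smooth, equal to $1$ on $[-\frac18,\frac18]$ and supported in $[-\frac14,\frac14]$. If $F=1$, then $\beta\equiv1$. If $F\ne1$, then $1-\beta$ vanishes in a conical neighbourhood of $\{\xi_3=0\}$.

\begin{prop}\label{Str}
Let $F\ne1$ and let $u\in Z_\la$ be oscillating. Then
\begin{equation}\label{Str4}
\|u\|_{L^2L^\infty}\lesssim\la\|u\|_{Z_\la}.
\end{equation}
Moreover, $(1-\beta(D))u$ is the sum of a bounded number of terms $g$, with the same spectral localization. Each of them satisfies, in some orthonormal coordinates $(x',x'')\in\R^2\times\R$,
\begin{equation}\label{Str2}
\|g\|_{L^2_tL^\infty_{x'}L^2_{x''}}\lesssim\la^{1-\kappa}\|u\|_{Z_\la}.
\end{equation}
\end{prop}

\noindent\textbf{Proof:} \emph{Free waves.} Start with $\la=1$. By Lemma \ref{Hess}, stationary phase in one variable and a partition of unity, the localized kernel of $e^{\pm itp(D)}$ is $O((1+|t|)^{-1/2})$. The $TT^*$ argument and the Hardy-Littlewood-Sobolev inequality give an $L^2\to L^4L^\infty$ bound.

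Next, cover the part of the annulus where $\beta\ne1$ by finitely many small balls. On each of them, Lemma \ref{Hess} provides coordinates in which the Hessian with respect to $\xi'\in\R^2$ is invertible. For each fixed $\xi''$, the localized two-dimensional kernel is $O((1+|t|)^{-1})$, uniformly in $\xi''$. By $TT^*$ and Young's inequality we get an $L^2_{x'}\to L^s_tL^\infty_{x'}$ bound for every $s>2$. Plancherel's theorem in $x''$ and Minkowski's inequality turn it into an $L^2\to L^s_tL^\infty_{x'}L^2_{x''}$ bound.

Since $p$ is homogeneous of degree zero, at frequency $\la$ these two bounds have constants $C\la^{3/2}$ and $C\la$ respectively.

\emph{Transfer.} We use the embedding $V^2_{-,rc}\subset U^s$, valid for $2<s<\infty$ \cite[Corollary 2.6]{HHK}. It says that a right-continuous compactly supported function $\R\to L^2$ of finite 2-variation can be written as $\sum c_ja_j$, with $\sum|c_j|$ bounded by $C_s$ times the 2-variation. Each $a_j$ is a step function $\sum_i\mathbf 1_{[t_{i-1},t_i[}\phi_i$ with $\sum_i\|\phi_i\|_{L^2}^s=1$.

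Suppose that a multiplier $\mathcal M$ satisfies $\|\mathcal Me^{-t\cH}\phi\|_{L^sY}\le A\|\phi\|_{L^2}$. Then, for any interval $I'\subset I$,
$$
\|\mathcal Mu\|_{L^s(I';Y)}\lesssim A\Big(\sup_{I'}\|u\|_{L^2}+\operatorname{Var}_{I'}(u)\Big).
$$
Divide $I$ into intervals $I'$ of length $\la^{-2}$ and at most one shorter interval. On the former, $\sup_{I'}\|u\|_{L^2}\le\la\|u\|_{L^2(I';L^2)}+\operatorname{Var}_{I'}(u)$. Applying H\"older's inequality on each interval and summing the squares, we get
$$
\|\mathcal Mu\|_{L^2(I;Y)}\lesssim A\la^{-1+\frac2s}\|u\|_{Z_\la}.
$$
The choice $s=4$ gives \eqref{Str4}, and $2/s=1-\kappa$ gives \eqref{Str2}. $\blacksquare$

\subsection{Trilinear estimates}

Let $u_i$ have frequency $\la_i$, and let $\mu=\min\la_i$ and $\La=\max\la_i$. For a field $a$ of trilinear forms of norm at most $1$, set
$$
T(u_1,u_2,u_3)=\iiint a(\xi_1,\xi_2)\big[\widehat u_1(t,\xi_1),\widehat u_2(t,\xi_2),\overline{\widehat u_3(t,\xi_1+\xi_2)}\big]\,d\xi_1d\xi_2dt .
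$$
This vanishes unless the two largest frequencies are comparable. Young's inequality, with the lowest frequency in $L^1_\xi$, gives
\begin{equation}\label{Young}
|T|\lesssim\mu^{\frac32}\int\|u_1\|_{L^2}\|u_2\|_{L^2}\|u_3\|_{L^2}\,dt .
\end{equation}

\begin{lem}\label{nonres}
Let $u_i=\Pi_{\sigma_i}u_i\in Z_{\la_i}$. Assume that
$$|\sigma_1p(\xi_1)+\sigma_2p(\xi_2)-\sigma_3p(\xi_1+\xi_2)|\ge p_0/4$$
whenever $\xi_1$, $\xi_2$ and $\xi_1+\xi_2$ lie in the respective spectra. Then $|T|\lesssim\mu^{\frac32}\La^{-1}\prod\|u_i\|_{Z_{\la_i}}$.
\end{lem}

\noindent\textbf{Proof:} The space-time spectra show that $T(u_1^{lo},u_2^{lo},u_3^{lo})=0$. So $T$ is a sum of three terms, each containing a factor $u_i^{hi}$. In \eqref{Young}, bound this factor by \eqref{mod}. One of the other two has frequency $\simeq\La$ and is put in $L^2_t$. The last one is put in $L^\infty_t$. $\blacksquare$

\begin{prop}\label{WWW}
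Let $F>0$ and $\La\le1$. If the $u_i\in Z_{\la_i}$ are oscillating, then
$$
\Big|\int_I(v_{u_1}\cdot\n u_2\,|\,u_3)\,dt\Big|\lesssim\mu^{\frac32-\kappa}\prod\|u_i\|_{Z_{\la_i}} .
$$
\end{prop}

\noindent\textbf{Proof:} We may assume that $u_i=\Pi_{\sigma_i}u_i$ with $\sigma_i=\pm1$, and that the three norms equal $1$.

\emph{Step 1: products without a derivative.} We claim that for any scalar components $f_i$ of the $u_i$,
\begin{equation}\label{scalar}
\Big|\iint f_1f_2\overline{f_3}\,dx\,dt\Big|\lesssim\mu^{\frac12-\kappa}.
\end{equation}
Split each factor with $\beta(D)$ and $1-\beta(D)$. If all three carry $\beta(D)$, the three values of $Fp$ lie in $[\frac34,\frac54]$. The phase then has modulus at least $1/(4F)\ge p_0/4$. Lemma \ref{nonres} gives the bound $\mu^{\frac32}\La^{-1}\le\mu^{\frac12}$.

Otherwise $F\ne1$ and one factor is a sum of terms $g$ as in \eqref{Str2}, of frequency $\la\le\La$. Of the other two factors, let $f$ be the one with the lower frequency and $h$ the other, whose frequency is $\simeq\La$. One of $f$ and $g$ has frequency $\mu$. Bernstein's inequality in $x''$, applied to that one, gives
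$$
\|fg\|_{L^2}\lesssim\mu^{\frac12}\|f\|_{L^2}\|g\|_{L^\infty_{x'}L^2_{x''}}.
$$
With $f$ in $L^\infty_t$ and $g,h$ in $L^2_t$, we obtain $\mu^{\frac12}\la^{1-\kappa}\La^{-1}\le\mu^{\frac12-\kappa}$. This proves \eqref{scalar}. The estimate is unchanged if the $u_i$ are translated in space or replaced by $\la_i^{-1}\p_ju_i$.

\emph{Step 2: the derivative.} Let $c>0$ be small. If $\la_1>c\La$, then $\min(\la_2,\la_3)\lesssim\mu$. Since $\dv v_{u_1}=0$, the derivative can be put on the lower-frequency one of $u_2,u_3$, and \eqref{scalar} gives the result.

Suppose now that $\la_1\le c\La$, so that $\mu=\la_1$ and $\la_2\simeq\la_3\simeq\La$. If $\sigma_2=\sigma_3$, then $|p(\xi_2)-p(\xi_1+\xi_2)|\le p_0/2$ for small $c$. The phase has modulus at least $p_0/2$, and Lemma \ref{nonres} gives the bound $\La\cdot\mu^{\frac32}\La^{-1}$.

If $\sigma_2=-\sigma_3$, let $\Pi=\Pi_{\sigma_3}\psi(D/\La)$, where $\psi\in C_c^\infty(\R^3\setminus0)$ is real and $\psi(\cdot/\La)=1$ on the spectrum of $u_3$. Then $\Pi u_3=u_3$ and $\Pi u_2=0$. Hence
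$$(v_{u_1}\cdot\n u_2\,|\,u_3)=\big([\Pi,v_{u_1}\cdot\n]u_2\,\big|\,u_3\big).$$
The kernel $k_\La$ of $\Pi$ satisfies $\int|h||k_\La(h)|\,dh\lesssim\La^{-1}$, and
$$
[\Pi,v_{u_1}\cdot\n]u_2(x)=-\int_{\R^3}\int_0^1k_\La(h)\sum_{j,l}h_l\,\p_lu_1^j(x-\tau h)\,\p_ju_2(x-h)\,d\tau\,dh .
$$
By \eqref{scalar}, the contribution is $\lesssim\La^{-1}\cdot\mu\La\cdot\mu^{\frac12-\kappa}=\mu^{\frac32-\kappa}$. $\blacksquare$

\end{document}
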